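\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\newtheorem{ourclaim}[theorem]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\sigmatwo}{\Sigma_2^p}
\newcommand{\pitwo}{\Pi_2^p}
\newcommand{\dtwo}{\mathrm{D}_2^p}
\newcommand{\thetathree}{\Theta_3^p}
\newcommand{\turan}{\mbox{\rm TURAN}}
\newcommand{\exact}{\mbox{\rm EXACT-TURAN}}
\newcommand{\extremal}{\mbox{\rm EXTREMAL}}
\newcommand{\compare}{\mbox{\rm COMPARE-TURAN}}
\newcommand{\mantel}[1]{\lfloor #1^2/4 \rfloor}

\title{Computing Tur\'an Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{plain}

\maketitle

\begin{abstract}
We study the complexity of the Tur\'an number $\ex(n,H)$ when the forbidden
graph $H$ is part of the input. We prove that deciding whether
$\ex(n,H) \geq m$ is $\sigmatwo$-complete, that recognizing extremal graphs is
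$\pitwo$-complete, that verifying the exact value is $\dtwo$-complete, and that
comparing two Tur\'an numbers is complete for parallel access to $\sigmatwo$.
The lower bounds hold even if $H$ is 2-degenerate and one vertex away from
being bipartite, $n$ is much larger than $H$, and $\ex(n,H)$ exceeds
$\mantel{n}$ only by a term that does not depend on $n$.
\end{abstract}

\section{Introduction}
\label{s:introduction}

The central problem of extremal graph theory is to determine the Tur\'an number
$\ex(n,H)$. This is the largest number of edges in a graph on $n$ vertices that
has no subgraph isomorphic to $H$. Tur\'an solved the problem for complete
graphs~\cite{Tur41}, and Erd\H{o}s, Stone, and Simonovits showed that, for every
fixed $H$, the limit of $\ex(n,H)/n^2$ is determined by the chromatic number of
$H$~\cite{ES46,ES66}. For 3-chromatic $H$ the limit is $1/4$.

Exact values have been found one class of graphs at a time. For example, if a
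3-chromatic graph $H$ can be made bipartite by deleting an edge, then
$\ex(n,H) = \mantel{n}$ for large $n$~\cite{Sim68}. If $H$ consists of triangles
that share one vertex, then $\ex(n,H)$ is $\mantel{n}$ plus an explicit constant
for large $n$~\cite{EFGG95}. Simonovits's method of decomposition families
reduces many problems of this kind to a smaller extremal problem~\cite{Sim74}.

It is natural to ask how hard the general problem is: Given $H$, $n$, and $m$,
is $\ex(n,H) \geq m$? For $n$ in unary this problem is in $\sigmatwo$, since we
can guess a graph and check universally that it has no copy of $H$. Its
complexity has, to our knowledge, remained open. The
Erd\H{o}s--Stone--Simonovits theorem makes the leading coefficient NP-hard to
compute, and Raggi proved a result in the same spirit for forbidden
configurations in matrices~\cite{Rag12}. We know of no earlier hardness result
for the second level of the polynomial hierarchy.

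Much more is known if the complete graph on $n$ vertices is replaced by a host
graph $G$ that is part of the input. Let $\ex(G,H)$ be the largest number of
edges in an $H$-free subgraph of $G$. The study of this function for fixed $H$
goes back to Yannakakis~\cite{Yan81}. Alon, Shapira, and Sudakov proved that it
is NP-hard to compute for every nonbipartite $H$~\cite{ASS09}, and this has
recently been extended to generalized Tur\'an
problems~\cite{GLS26,CHLMX26}. When both the host and the size of the forbidden
structure are part of the input, such deletion problems are often
$\sigmatwo$-complete. Rutenburg showed this for cliques~\cite{Rut94}, and
Gr\"une et al.\ give a general framework~\cite{GJOW26}. Ramsey theory has
results of both kinds: Burr proved that Ramsey numbers are NP-hard to
compute~\cite{Bur84}, and Schaefer proved that arrowing in a given host is
$\pitwo$-complete~\cite{Sch01}. For hypergraphs, Li and Liu prove
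undecidability results for Tur\'an densities~\cite{LL26}.

The results on host graphs do not answer our question, because their reductions
store the instance in the host. For a lower bound to say something about the
classical Tur\'an problem, it should meet two requirements.
\begin{enumerate}
\item The host should be complete, and only one graph should be forbidden. So
$H$ has to force the structure of the extremal graphs by itself.
\item The number $n$ should be large compared with $H$, and the asymptotics of
$\ex(n,H)$ should be known. The hardness should not come from coloring $H$ or
from fitting $H$ into a graph of about the same size.
\end{enumerate}

We prove tight lower bounds that meet both requirements. Our graphs $H$ are
2-degenerate and become bipartite when one vertex is deleted. They satisfy
$\ex(n,H) = \mantel{n} + c$ for all $n$ above a threshold that is polynomial in
the size of $H$, and all the hardness lies in the constant $c$. Thus the step
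from deleting one edge, where $c = 0$, to deleting one vertex already reaches
the full complexity of the problem.

In Section~\ref{s:families}, we show how one graph can simulate a family of
forbidden graphs. In Section~\ref{s:complexity}, we show how a family can
simulate a host, and we prove that the Tur\'an number problem is
$\sigmatwo$-complete. We also classify the problems of verifying a Tur\'an
number and of recognizing an extremal graph. In Section~\ref{s:compare}, we
prove that comparing two Tur\'an numbers is complete for parallel access to
$\sigmatwo$.

\section{Preliminaries}
\label{s:preliminaries}

Graphs are finite and simple, and every forbidden graph has at least one edge.
We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and
$G[X]$ for the subgraph induced by $X$. We say that $G$ \emph{contains} $H$ if
$G$ has a subgraph, not necessarily induced, that is isomorphic to $H$.
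Otherwise $G$ is \emph{$H$-free}. For a family $\calM$ of graphs, $G$ is
\emph{$\calM$-free} if it contains no member of $\calM$. A \emph{star} is a
graph $K_{1,t}$, and a \emph{matching} is a graph that consists of disjoint
edges.

\begin{definition}
Let $H$ be a graph.
\begin{enumerate}
\item $H$ is \emph{2-degenerate} if its vertices can be ordered so that every
vertex has at most two earlier neighbors.
\item $H$ is \emph{almost bipartite} if $H$ is not bipartite, but $H - v$ is
bipartite for some vertex $v$. (So $H$ is 3-chromatic.)
\item $n_0(H) = (200\,v(H)^2)^{36}$.
\end{enumerate}
\end{definition}

All that matters about $n_0(H)$ is that it is polynomial in $v(H)$. We have not
tried to make it small.

\begin{definition}
In the following problems, $n$ is given in unary.
\begin{enumerate}
\item \turan\ is the problem, given $H$, $n$, and $m$, to decide whether
$\ex(n,H) \geq m$.
\item \exact\ is the problem, given $H$, $n$, and $m$, to decide whether
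$\ex(n,H) = m$.
\item \extremal\ is the problem, given $G$ and $H$, to decide whether $G$ is
$H$-free and has $\ex(n,H)$ edges, where $n = v(G)$.
\item \compare\ is the problem, given $H$, $H'$, and $n$, to decide whether
$\ex(n,H) \geq \ex(n,H')$.
\end{enumerate}
\end{definition}

The class $\dtwo$ consists of the intersections of a language in $\sigmatwo$
with a language in $\pitwo$. The class $\thetathree$ consists of the languages
that can be decided in polynomial time with one round of parallel queries to a
language in $\sigmatwo$. Completeness is always under polynomial-time many-one
reductions. By a \emph{sentence} we mean an expression
$\exists u \forall y\, \theta(u,y)$, where $u$ and $y$ are lists of Boolean
variables and $\theta$ is a Boolean formula.

\begin{theorem}[\cite{Sto76,Wra76}]
\label{t:qsat}
The set of true sentences is $\sigmatwo$-complete.
\end{theorem}

We need the fact that dense graphs contain all 2-degenerate bipartite graphs of
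polynomially smaller size. The result and its proof by dependent random choice
are due to Alon, Krivelevich, and Sudakov~\cite{AKS03} (see also~\cite{FS11}).
Since the dependence on the parameters is essential for us, we include a proof
of the version that we use.

\begin{lemma}
\label{l:drc}
Let $B$ be a 2-degenerate bipartite graph with at most $h$ vertices, and let
$0 < \varepsilon < 1$. Every graph $G$ with $N \geq (h/\varepsilon)^{18}$
vertices and at least $\varepsilon N^2$ edges contains $B$.
\end{lemma}

\begin{proof}
Pick six vertices independently and uniformly at random, and let $U$ be the set
of their common neighbors. The average degree is at least $2\varepsilon N$, so
by convexity the expectation of $|U|$ is at least $64\varepsilon^6 N$. Call a
5-tuple of vertices, with repetitions allowed, \emph{bad} if its entries have
fewer than $h$ common neighbors. A bad tuple lies in $U$ with probability at
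most $(h/N)^6$. So the number $Z$ of bad tuples in $U$ has expectation at most
$h^6/N$. The bound on $N$ gives $\varepsilon^6 N \geq h^6$ and
$\varepsilon^6 N \geq hN^{2/3}$. Hence we can fix $U$ such that
\[ |U| - NZ \;\geq\; 64\varepsilon^6 N - h^6 \;>\; hN^{2/3}. \]
Since $|U| \leq N$, it follows that $Z = 0$.

Now pick three vertices of $U$ independently and uniformly at random, and let
$U'$ be the set of their common neighbors. Any two vertices of $U$, distinct or
not, have at least $h$ common neighbors in $U'$, because together with the three
chosen vertices they form a tuple that is not bad. A pair of vertices with fewer
than $h$ common neighbors in $U$ lies in $U'$ with probability at most
$(h/|U|)^3 < N^{-2}$. So we can fix $U'$ such that any two vertices of $U'$,
distinct or not, have at least $h$ common neighbors in $U$.

We embed one side of $B$ into $U$ and the other side into $U'$, in an order in
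which every vertex has at most two earlier neighbors. At each step there are at
least $h$ candidates, and fewer than $h$ of them have been used.
\qed
\end{proof}

\section{Forbidden Families and Forbidden Graphs}
\label{s:families}

In this section we turn a family of forbidden graphs into one forbidden graph.

\begin{definition}
A finite family $\calM$ of 2-degenerate bipartite graphs without isolated
vertices is \emph{admissible} if one of its members is a star and one of its
members is a matching. For admissible $\calM$, let $c(\calM)$ be the largest
number of edges in an $\calM$-free graph, on any number of vertices.
\end{definition}

If $\calM$ includes $K_{1,t}$ and a matching with $\nu$ edges, then
\begin{equation}
\label{e:finite}
c(\calM) < 2\nu t .
\end{equation}
Indeed, in an $\calM$-free graph the fewer than $2\nu$ endpoints of a maximal
matching cover all edges, and every degree is less than $t$.

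In the terminology of~\cite{Sim74}, the next lemma constructs a sparse graph
with a prescribed decomposition family. The upper bound in part~2 is a stability
argument in the style of~\cite{Sim68}, carried out with a polynomial threshold.

\begin{lemma}
\label{l:single}
Given an admissible family $\calM$, we can compute in polynomial time a
2-degenerate, almost bipartite graph $H$ such that the following holds for all
$n \geq n_0(H)$.
\begin{enumerate}
\item Let $F$ be an $\calM$-free graph without isolated vertices. Then
$v(F) \leq \lfloor n/2 \rfloor$, and placing a copy of $F$ inside each side of
$K_{\lfloor n/2 \rfloor, \lceil n/2 \rceil}$ gives an $H$-free graph.
\item $\ex(n,H) = \mantel{n} + 2c(\calM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the members of $\calM$ as $M_1, \ldots, M_p$, where $M_1 = K_{1,t}$. By
repeating members, we may assume that $p \geq 3$ is odd. Indices are taken
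modulo $p$. Take disjoint copies of these graphs, and let $(A_i,B_i)$ be a
bipartition of $M_i$. To \emph{tie} two vertices means to join them by $2t-1$
paths of length two with new midpoints. For every $i$, add a new vertex $z_i$
and tie it to every vertex of $B_i \cup A_{i+1}$. Let $H$ be the resulting
graph, and let $h = v(H)$. Listing the midpoints last shows that $H$ is
2-degenerate. The graph $H$ has two further properties.

\begin{enumerate}
\item[(a)] \emph{For every partition $(P,Q)$ of $V(H)$, one of $H[P]$ and $H[Q]$
contains a member of $\calM$.}

If two tied vertices lie in different parts, then at least $t$ of their
midpoints lie in the same part as one of them, and that part contains $K_{1,t}$.
Otherwise, $B_i \cup A_{i+1}$ lies in the same part as $z_i$ for every $i$.
Since $p$ is odd, there is an $i$ such that $z_{i-1}$ and $z_i$ lie in the same
part. That part contains $M_i$.

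\item[(b)] \emph{For every $i$, there is a partition $(P,Q)$ of $V(H)$ such that
$V(M_i) \subseteq P$ and all edges outside $M_i$ go between $P$ and $Q$.}

Put $z_i, z_{i+1}, \ldots, z_{i+p-1}$ alternately into $P$ and $Q$, beginning
and ending with $P$. For every $j$, put $B_j \cup A_{j+1}$ into the same part as
$z_j$, and put the midpoints adjacent to $z_j$ into the other part.
\end{enumerate}

Let $v$ be the center of the star $M_1$. By (a), $H$ is not bipartite, and by
(b) with $i = 1$, $H - v$ is bipartite. So $H$ is almost bipartite. Note also
that $H - v$ has no isolated vertices.

We now prove part~1. Let $c = c(\calM)$. By (\ref{e:finite}), $c < h^2$, and so
$v(F) < 2h^2 \leq \lfloor n/2 \rfloor$. A copy of $H$ in the graph described in
part~1 would be partitioned by the two sides, and by (a), $F$ would contain a
member of $\calM$. This proves part~1. Taking $e(F) = c$ gives the lower bound
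in part~2.

For the upper bound, suppose that some $H$-free graph on $n$ vertices has more
than $\mantel{n} + 2c$ edges. As long as the current graph, on $N$ vertices say,
has a vertex of degree less than $\lfloor N/2 \rfloor$, delete such a vertex.
Since $\mantel{N} - \mantel{(N-1)} = \lfloor N/2 \rfloor$, we end with an
$H$-free graph $G$ on $N$ vertices that has minimum degree at least $(N-1)/2$
and satisfies
\begin{equation}
\label{e:excess}
e(G) > \mantel{N} + 2c + (n-N).
\end{equation}
In particular $\binom{N}{2} > n - N$, and so $N^2 \geq n$. Let
$\varepsilon = 1/(200h)$. Then $N \geq (h/\varepsilon)^{18}$.

No neighborhood in $G$ contains $H - v$. We apply Lemma~\ref{l:drc} to the graph
that has all $N$ vertices but only the edges inside one neighborhood. Since
$H-v$ has no isolated vertices, we find that
\begin{equation}
\label{e:sparse}
\mbox{every neighborhood in $G$ spans fewer than $\varepsilon N^2$ edges.}
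\end{equation}

Let $X_0$ be the neighborhood of any vertex, and let $Y_0 = V(G) - X_0$. Then
$|X_0| \geq (N-1)/2 \geq 2N/5$ and $|Y_0| \leq (N+1)/2$. By (\ref{e:sparse}) and
the bound on the minimum degree, there are at least
$|X_0|(N-1)/2 - 2\varepsilon N^2$ edges between $X_0$ and $Y_0$. This has two
consequences. First, the number of nonadjacent pairs in $X_0 \times Y_0$ is at
most $N + 2\varepsilon N^2 \leq 3\varepsilon N^2$. Second,
$|Y_0| \geq (N-1)/2 - 5\varepsilon N$, and so $|X_0|$ and $|Y_0|$ are both
within $6\varepsilon N$ of $N/2$.

Consider a vertex with $\alpha$ neighbors in $X_0$ and $\beta$ neighbors in
$Y_0$. Its neighborhood spans at least $\alpha\beta - 3\varepsilon N^2$ edges,
so $\alpha\beta < 4\varepsilon N^2$ by (\ref{e:sparse}). The larger of $\alpha$
and $\beta$ is at least $N/5$. Hence the smaller is at most $20\varepsilon N$,
and the larger is in fact at least $N/2 - 21\varepsilon N$. Let $X$ be the set
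of vertices with $\alpha < \beta$, and let $Y = V(G) - X$.

A vertex of $X_0 - X$ is nonadjacent to at least
$N/2 - 26\varepsilon N \geq N/4$ vertices of $Y_0$. So
$|X_0 - X| \leq 12\varepsilon N$, and in the same way
$|Y_0 - Y| \leq 12\varepsilon N$. It follows that $|X|$ and $|Y|$ are within
$18\varepsilon N$ of $N/2$, and that every vertex has at least
$N/2 - 33\varepsilon N$ neighbors on the other side of the partition $(X,Y)$.
So every vertex is nonadjacent to at most $51\varepsilon N$ vertices on the
other side. Therefore any set of at most $h$ vertices on one side has at least
\[ N/2 - 18\varepsilon N - 51 h\varepsilon N \;\geq\; N/10 \;\geq\; h \]
common neighbors on the other side.

Suppose that $G[X]$ contains some $M_i$, and take $(P,Q)$ as in (b). Extend the
embedding of $M_i$ to an injection from $P$ into $X$, and map $Q$ injectively to
common neighbors in $Y$ of the image of $P$. This is an embedding of $H$ into
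$G$, which is impossible. So $G[X]$ is $\calM$-free, and by symmetry so is
$G[Y]$. But then $e(G) \leq |X||Y| + 2c \leq \mantel{N} + 2c$, which contradicts
(\ref{e:excess}).
\qed
\end{proof}

\section{Complexity of the Tur\'an Number Problem}
\label{s:complexity}

The following is our main theorem.

\begin{theorem}
\label{t:main}
\begin{enumerate}
\item \turan\ is $\sigmatwo$-complete.
\item \extremal\ is $\pitwo$-complete.
\item \exact\ is $\dtwo$-complete.
\end{enumerate}
For every polynomial $f$, the lower bounds hold even for instances in which $H$
is 2-degenerate and almost bipartite, $n \geq f(v(H))$, and
$\ex(n',H) - \mantel{{n'}}$ has the same value for all $n' \geq n$.
\end{theorem}

\subsection{Upper bounds}

The upper bounds are straightforward.

\begin{ourclaim}
\label{cl:upper}
\turan\ is in $\sigmatwo$, \extremal\ is in $\pitwo$, and \exact\ is in $\dtwo$.
\end{ourclaim}

\begin{proof}
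We have $\ex(n,H) \geq m$ if and only if there is a graph on $n$ vertices with
at least $m$ edges such that no injection from $V(H)$ is an embedding of $H$.
A graph $G$ is extremal if and only if it is $H$-free, which is a coNP
condition, and $\ex(v(G),H) \geq e(G)+1$ fails. Finally, $\ex(n,H) = m$ if and
only if $\ex(n,H) \geq m$ holds and $\ex(n,H) \geq m+1$ fails.
\qed
\end{proof}

\subsection{Lower bounds}

All of our lower bounds come from one lemma, which says that a Tur\'an number
can count the true sentences in a list. The freedom to choose $a$ will be used
in Section~\ref{s:compare}.

\begin{lemma}
\label{l:count}
Given sentences $\Psi_1, \ldots, \Psi_\ell$, where $\ell \geq 1$, we can compute
in polynomial time an integer $a_0 \geq 0$, written in unary, with the following
property. Given also an integer $a \geq a_0$ in unary, we can compute in
polynomial time a 2-degenerate, almost bipartite graph $H$ such that for all
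$n \geq n_0(H)$:
\begin{enumerate}
\item $\ex(n,H) = \mantel{n} + 2a + 2r$, where $r$ is the number of indices $j$
for which $\Psi_j$ is true.
\item An $H$-free graph with $n$ vertices and $\mantel{n} + 2a$ edges can be
computed in time polynomial in $n$ and the length of the input.
\end{enumerate}
\end{lemma}

We first show how the lemma gives the lower bounds of Theorem~\ref{t:main}.

\begin{ourclaim}
\label{cl:lower}
\turan\ is $\sigmatwo$-hard, \extremal\ is $\pitwo$-hard, and \exact\ is
$\dtwo$-hard, under the restrictions of Theorem~\ref{t:main}.
\end{ourclaim}

\begin{proof}
In each case we apply Lemma~\ref{l:count} with $a = a_0$, and we let $n$ be the
least integer that is at least $n_0(H)$ and at least $f(v(H))$. This number is
polynomial in the length of the input, and the restrictions are satisfied.

Apply the lemma to a single sentence $\Psi$. Then $\Psi$ is true if and only if
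$\ex(n,H) \geq \mantel{n} + 2a + 2$, and $\Psi$ is false if and only if the
graph of part~2 is extremal. By Theorem~\ref{t:qsat}, this proves the first two
statements.

Also by Theorem~\ref{t:qsat}, it is $\dtwo$-hard to decide, given two sentences
$\Psi$ and $\Psi'$, whether $\Psi$ is true and $\Psi'$ is false. Apply the lemma
to the list $\Psi, \Psi', \Psi'$. The condition holds if and only if $r = 1$,
that is, if and only if $\ex(n,H) = \mantel{n} + 2a + 2$.
\qed
\end{proof}

\subsection{The two reductions}

It remains to prove Lemma~\ref{l:count}. We reduce from sentences to a problem
with a host graph, and from there to admissible families.
Lemma~\ref{l:single} then does the rest.

The first reduction is a counting variant of the known hardness results for
blocking all cliques~\cite{Rut94,GJOW26}. It is built on Karp's reduction from
satisfiability to clique~\cite{Kar72}.

\begin{ourclaim}
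\label{cl:host}
Given sentences $\Psi_1, \ldots, \Psi_\ell$, of which $r$ are true, we can
compute in polynomial time a graph $G$ with at least two vertices, a
2-degenerate bipartite graph $M$ of minimum degree two, and an $M$-free spanning
subgraph $G_0$ of $G$, such that $\ex(G,M) = e(G_0) + r$.
\end{ourclaim}

\begin{proof}
Write $\Psi_j = \exists u \forall y^j\, \theta_j(u,y^j)$, where the lists $y^j$
are disjoint. By adding dummy variables, we may assume that $u$ has the same
length $s \geq 1$ for all $j$. For $1 \leq j \leq \ell$ and $1 \leq i \leq s$,
introduce a pair of new variables $x_{j,i}$ and $x'_{j,i}$. We call these
$2\ell s$ variables \emph{switches}. Let $\varphi = \bigvee_j \varphi_j$, where
\[
\varphi_j \;=\; \bigvee_{i=1}^s (x_{j,i} \wedge x'_{j,i}) \;\vee\;
\Bigl( \bigwedge_{i=1}^s (x_{j,i} \vee x'_{j,i}) \;\wedge\;
\neg\theta_j(x_{j,1}, \ldots, x_{j,s}, y^j) \Bigr).
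\]
A set $I$ of switches \emph{blocks} a formula if no satisfying assignment sets
all switches in $I$ to false. The formulas $\varphi_j$ have disjoint sets of
variables, and $I$ blocks $\varphi$ if and only if it blocks every $\varphi_j$.

Fix $j$, and consider the $s$ pairs of switches of $\varphi_j$. If $I$ misses a
pair, then $I$ does not block $\varphi_j$. If $I$ meets every pair and contains
some pair, then $I$ blocks $\varphi_j$. Finally, suppose that $I$ contains
exactly one switch of every pair. If these switches are false, then $\varphi_j$
can only be satisfied with the other $s$ switches true. So $I$ blocks
$\varphi_j$ if and only if $\forall y^j\, \theta_j(u,y^j)$ holds for the
assignment $u$ in which $u_i$ is true exactly when $x_{j,i} \notin I$.

Thus the least number of switches that block $\varphi_j$ is $s$ if $\Psi_j$ is
true and $s+1$ otherwise. The least number that block $\varphi$ is
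\[ \beta = \ell(s+1) - r \leq 2\ell s. \]
The set $I_0$ of all $x_{j,i}$ and all $x'_{j,1}$ blocks $\varphi$ and has size
$\ell(s+1)$. By introducing a variable for every subformula in the usual way, we
convert $\varphi$ to a CNF formula $\psi$ with the same blocking sets.

We next define a graph $\Gamma$ whose vertices are labeled with literals and
divided into groups. For every clause of $\psi$ there is a group with one vertex
for each literal of the clause. For every switch $x$ there are two groups, each
with one vertex labeled $x$ and one labeled $\neg x$. Two vertices are adjacent
if they lie in different groups and their labels are not complementary. Let
$k \geq 4$ be the number of groups. For a switch $x$, let $e_x$ be the edge
between the two vertices labeled $x$ in the two groups of $x$.

A copy of $K_k$ in $\Gamma$ chooses one literal from every group, with no two
complementary. It avoids $e_x$ if and only if it chooses $\neg x$ in both groups
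of $x$. Hence, for every set $I$ of switches,
\begin{equation}
\label{e:block}
\Gamma - \{e_x \mid x \in I\} \mbox{ is $K_k$-free if and only if $I$ blocks
$\psi$.}
\end{equation}

Construct $G$ from $\Gamma$ by replacing every edge $e_x$ with one path of
length two, and every other edge with $2\ell s + 1$ paths of length two. All
midpoints are new. Let $M$ be $K_k$ with every edge subdivided once. This graph
is bipartite and 2-degenerate, and it has minimum degree two.

For $Z \subseteq E(G)$, say that an edge of $\Gamma$ is \emph{cut} if each of
its paths has an edge in $Z$. The $k$ branch vertices of $M$ have degree at
least three, so every embedding of $M$ into $G$ maps them to vertices of
$\Gamma$, and maps their neighbors to midpoints. It follows that $G - Z$
contains $M$ if and only if the uncut edges of $\Gamma$ contain $K_k$.

By (\ref{e:block}), every blocking set $I$ gives an $M$-free subgraph of $G$
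with $e(G) - |I|$ edges: delete one edge from the path of $e_x$ for every
$x \in I$. Conversely, suppose that $G - Z$ is $M$-free and $|Z| < \beta$. Since
$\beta \leq 2\ell s$, only edges of the form $e_x$ are cut, and there are at
most $|Z|$ of them. By (\ref{e:block}) their switches block $\psi$, which
contradicts the definition of $\beta$. So $\ex(G,M) = e(G) - \beta$. We let
$G_0$ be the subgraph given by $I_0$. Then
$\ex(G,M) = e(G_0) + \ell(s+1) - \beta = e(G_0) + r$.
\qed
\end{proof}

The second reduction removes the host. The idea is that every nearly optimal
graph is forced to have $q$ vertices whose degrees are large and far apart.
These degrees act as names for the vertices. We can then forbid an edge between
two particular vertices by forbidding a forest.

\begin{ourclaim}
\label{cl:family}
Let $G$ be a graph on $\{1, \ldots, q\}$ with $q \geq 2$, let $M$ be a
2-degenerate bipartite graph of minimum degree two, and let $b \geq 0$ be given
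in unary. Define
\[ W = 6q^3, \qquad D_1 = 2Wq + b, \qquad
D_j = 2W(q+1-j) \mbox{ for } 2 \leq j \leq q, \]
and let $D = D_1 + \cdots + D_q$. We can compute in polynomial time an
admissible family $\calM$ with the following properties.
\begin{enumerate}
\item If $G'$ is an $M$-free spanning subgraph of $G$, then attaching $D_j$ new
pendant vertices to vertex $j$, for every $j$, gives an $\calM$-free graph.
\item $c(\calM) = D + \ex(G,M)$.
\end{enumerate}
\end{ourclaim}

\begin{proof}
Let $S$ be the disjoint union of $q$ stars, where the $j$th star has center
$s_j$ and $D_j - W$ leaves. The family $\calM$ consists of the following graphs.
\begin{enumerate}
\item[(i)] The matching with $q+1$ edges.
\item[(ii)] The graphs $K_{2,q}$ and $M$.
\item[(iii)] For $1 \leq j \leq q$, the disjoint union of $j$ copies of
$K_{1,D_j+q}$.
\item[(iv)] For $1 \leq j \leq q$, the graph $S$ with its $j$th star enlarged to
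$D_j + 1$ leaves.
\item[(v)] For every pair $i \neq j$ that is not an edge of $G$, the graph $S$
with the edge $s_i s_j$ added.
\end{enumerate}
Apart from (ii), these graphs are forests, and (iii) with $j = 1$ is a star. So
$\calM$ is admissible.

To prove part~1, let $F$ be $G'$ with the pendant vertices attached. The
vertices $1, \ldots, q$ cover all edges of $F$, which excludes (i). The graphs
in (ii) have minimum degree two, so a copy of one of them would lie in $G'$. But
$G'$ is $M$-free and has only $q$ vertices. Vertex $i$ has degree less than
$D_i + q$, so at most $j-1$ vertices have degree at least $D_j + q$. This
excludes (iii).

For $i > j$ we have $D_i + q \leq D_j - 2W + q \leq D_j - W$, and also
$D_j - W > 1$. So only the vertices $1, \ldots, j$ can have degree at least
$D_j - W$ in $F$. By induction on $j$, every embedding of $S$ into $F$ maps
$s_j$ to $j$. It therefore maps the leaves of $S$ to pendant vertices. Since $j$
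has only $D_j$ pendant vertices attached, this excludes (iv). Since $G'$ is a
subgraph of $G$, it also excludes (v). This proves part~1, and with it
$c(\calM) \geq D + \ex(G,M)$.

For the reverse inequality, let $F$ be any $\calM$-free graph with
$e(F) \geq D$. Let $v_1, \ldots, v_q$ be $q$ vertices of largest degree in $F$,
with degrees $d_1 \geq \cdots \geq d_q$, and let $V_0 = \{v_1, \ldots, v_q\}$.
Call a neighbor of $v_j$ \emph{private} if it lies outside $V_0$ and is adjacent
to no other vertex of $V_0$. Since $F$ is $K_{2,q}$-free, any two vertices have
at most $q-1$ common neighbors. So $v_j$ has at least
$d_j - (q-1) - (q-1)^2 \geq d_j - q^2$ private neighbors.

We first bound the degrees from above. If $d_j \geq D_j + q + q^2$, then each of
$v_1, \ldots, v_j$ has at least $D_j + q$ private neighbors, and $F$ contains
(iii). Hence
\begin{equation}
\label{e:degrees}
d_j \leq D_j + 2q^2 \quad \mbox{for all } j.
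\end{equation}

Every vertex outside $V_0$ has degree at most $2q$. Otherwise some set of $q+1$
vertices has degrees at least $2q+1$. Each of them has at least $q+1$ neighbors
outside this set, so we can match them greedily, and $F$ contains (i). Again by
(i), the endpoints of a maximal matching of $F - V_0$ are at most $2q$ vertices
that cover all edges of $F - V_0$. So $F - V_0$ has at most $4q^2$ edges, and
\[ D \leq e(F) \leq d_1 + \cdots + d_q + 4q^2 . \]
Together with (\ref{e:degrees}), this gives
$d_j \geq D_j - 2q^2(q-1) - 4q^2$ for all $j$. The number of private neighbors
of $v_j$ is therefore at least
\[ D_j - 2q^3 - 3q^2 \;\geq\; D_j - W \;\geq\; 3 . \]
In particular, $F$ contains a copy of $S$ in which $s_j$ is mapped to $v_j$ and
all leaves are mapped to private neighbors. We can now count the edges of $F$
exactly.
\begin{itemize}
\item $F - V_0$ has no edges. Given such an edge, we could match every $v_j$ to
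a private neighbor that is not one of its endpoints, and $F$ would contain (i).
\item $v_j$ has at most $D_j$ neighbors outside $V_0$. Otherwise we could use
$D_j + 1$ of them as the leaves of the $j$th star. None of them is a private
neighbor of another $v_i$, so $F$ would contain (iv).
\item If $v_i v_j$ is an edge of $F$, then $ij$ is an edge of $G$, by (v). So
$F[V_0]$ is isomorphic to a subgraph of $G$. It is $M$-free by (ii), and hence
has at most $\ex(G,M)$ edges.
\end{itemize}
It follows that $e(F) \leq D + \ex(G,M)$.
\qed
\end{proof}

We can now prove Lemma~\ref{l:count}. Compute $G$, $M$, and $G_0$ as in
Claim~\ref{cl:host}. Let $a_0$ be $e(G_0)$ plus the value of $D$ in
Claim~\ref{cl:family} for $b = 0$. Given $a \geq a_0$, apply
Claim~\ref{cl:family} with $b = a - a_0$. Then $D + e(G_0) = a$, and so
\[ c(\calM) = D + \ex(G,M) = D + e(G_0) + r = a + r . \]
Let $H$ be the graph that Lemma~\ref{l:single} computes from $\calM$. Part~2 of
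that lemma gives part~1 of Lemma~\ref{l:count}. Attaching the pendant vertices
of Claim~\ref{cl:family} to $G_0$ gives an $\calM$-free graph with $a$ edges and
no isolated vertices. So part~1 of Lemma~\ref{l:single} gives part~2 of
Lemma~\ref{l:count}. This completes the proofs of Lemma~\ref{l:count} and
Theorem~\ref{t:main}.

\section{Comparing Tur\'an Numbers}
\label{s:compare}

Theorem~\ref{t:main} concerns a Tur\'an number and a given threshold. To compute
the Tur\'an number itself, it suffices to ask about all thresholds in parallel.
We now show that the full power of these queries is needed even to decide which
of two Tur\'an numbers is larger.

Proving hardness for parallel access by counting true instances is a technique
of Wagner~\cite{Wag87}. The form that we need, in which two counts are compared,
is due to Lukasiewicz and Malizia~\cite{LM17}. We include a short proof, which
uses the census argument of Hemachandra~\cite{Hem89}.

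\begin{lemma}
\label{l:census}
Let $L \in \thetathree$. Given a string $w$, we can compute in polynomial time
two nonempty lists of sentences, with $r_A$ and $r_B$ true entries, such that
$r_B = r_A$ if $w \in L$, and $r_B = r_A - 1$ if $w \notin L$.
\end{lemma}

\begin{proof}
Fix a machine for $L$, and suppose that on input $w$ it makes $g$ parallel
queries to a language in $\sigmatwo$. Call a query \emph{positive} if it belongs
to that language. For $0 \leq j \leq g$, consider the following statements.
\begin{itemize}
\item $A_j$: At least $j$ queries are positive.
\item $B_j$: At least $j+1$ queries are positive, or there is a set of $j$
positive queries such that the machine accepts when exactly these queries are
answered yes.
\end{itemize}
The class $\sigmatwo$ is closed under existential quantification and under
conjunctions and disjunctions of polynomial length. So both statements are
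$\sigmatwo$ predicates of $(w,j)$, and by Theorem~\ref{t:qsat} we can translate
them into sentences.

Suppose that exactly $\rho$ queries are positive. Then $\rho + 1$ of the $A_j$
are true. The statement $B_j$ is true for $j < \rho$ and false for $j > \rho$,
and $B_\rho$ is true if and only if $w \in L$.
\qed
\end{proof}

\begin{theorem}
\label{t:compare}
\compare\ is $\thetathree$-complete, and so is the problem of deciding whether
$\ex(n,H) = \ex(n,H')$. The lower bounds hold even if both $H$ and $H'$ satisfy
the restrictions of Theorem~\ref{t:main}.
\end{theorem}

\begin{proof}
For the upper bounds, we ask in parallel whether $\ex(n,H) \geq m$ and whether
$\ex(n,H') \geq m$, for all $0 \leq m \leq \binom{n}{2}$. These are queries to
\turan, and the answers determine both numbers.

For the lower bounds, let $L \in \thetathree$ and let $w$ be a string. Compute
the two lists of Lemma~\ref{l:census}. Lemma~\ref{l:count} gives an integer
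$a_0$ for each list; let $a$ be the larger of the two. Apply
Lemma~\ref{l:count} with this value of $a$ to both lists. Let $H$ be the graph
for the list with $r_B$ true entries, and let $H'$ be the graph for the other
list. Let $n$ be the least integer that is at least $n_0(H)$, $n_0(H')$,
$f(v(H))$, and $f(v(H'))$. Then
\[ \ex(n,H) - \ex(n,H') = 2(r_B - r_A). \]
This difference is $0$ if $w \in L$ and $-2$ otherwise.
\qed
\end{proof}

\section{Open Problems}

Our lower bounds use 3-chromatic graphs, and the main question that they leave
open is whether \turan\ remains $\sigmatwo$-hard for bipartite $H$, or even for
forests. Our graphs also have large maximum degree, since
Claim~\ref{cl:family} names vertices by their degrees. We do not know the
complexity of the problem for graphs $H$ of bounded degree.

The upper bounds depend on $n$ being given in unary. If $n$ is given in binary,
all of our lower bounds still hold, but the evident upper bound for \turan\ is
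only NEXP. It would be interesting to classify this version, and to determine
how well the excess $\ex(n,H) - \mantel{n}$ can be approximated.

\end{document}
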